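\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\pscal}[1]{\left\langle #1 \right\rangle}

\title[A short proof of the norm approximation]
{A short proof of the norm approximation around Hartree states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
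Lewin, Nam and Schlein proved that the wave function of $N$ bosons in the
mean-field regime is approximated in norm by a Hartree state together with
excitations that follow Bogoliubov's equation. We give a short proof of this
theorem, for the same singular interactions and with no energy condition on
the initial excitations. We estimate neither the number nor the energy of the
excited particles. Instead we pass to a weak limit and show that the limiting
equation cannot lose mass. The same argument constructs the Bogoliubov
dynamics.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about the large-$N$ behavior of $N$ bosons in $\R^d$ with a
pair interaction of strength $1/N$. Their wave function is
$\Psi_N(t)=e^{-itH_N}\Psi_{N,0}$, where
\[
H_N=\sum_{j=1}^N(-\Delta_{x_j})+\frac1{N-1}\sum_{1\le j<k\le N}w(x_j-x_k)
\]
acts on $\gH^N=\bigotimes_{\rm sym}^N\gH$, with $\gH=L^2(\R^d)$. The potential
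$w$ is real, even and measurable, and our only hypothesis on it is
\begin{equation}\label{eq:w}
w^2\le C(1-\Delta).
\end{equation}
This allows Coulomb forces of either sign in $\R^3$. By translation
invariance, \eqref{eq:w} gives
\begin{equation}\label{eq:w2}
\norm{w(x-\cdot)f}_{L^2}\le C\norm{f}_{H^1},\qquad
\norm{w(x_1-x_2)F}_{L^2}\le C\norm{F}_{H^1}
\end{equation}
for $x\in\R^d$, $f\in H^1(\R^d)$ and $F\in H^1(\R^{dn})$, $n\ge2$. Hence $H_N$
is self-adjoint on $H^2$ and has form domain $H^1$, by the Kato--Rellich
theorem \cite{RS}.

A condensate evolves according to Hartree's equation
\begin{equation}\label{eq:Hartree}
i\dot u(t)=h(t)u(t),\qquad u(0)=u_0,
\end{equation}
in which
\[
h(t)=-\Delta+V(t)-\mu(t),\quad V(t)=w*|u(t)|^2,\quad
\mu(t)=\tfrac12\pscal{u(t),V(t)u(t)}.
\]
As in \cite{LNS}, we take its standard Cauchy theory for granted: for
$u_0\in H^1(\R^d)$ there is a unique solution in
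$C^0([0,\infty),H^1)\cap C^1([0,\infty),H^{-1})$, it conserves mass and
energy, and it is therefore bounded in $H^1$.

The product $u(t)^{\otimes N}$ describes the reduced density matrices of the
system \cite{Spohn,EY,CLS}, but not its wave function. The theorem of Lewin,
Nam and Schlein \cite{LNS} supplies the missing terms:
\begin{equation}\label{eq:main}
\boxed{\lim_{N\to\infty}\bigg\|\Psi_N(t)-\sum_{n=0}^N
u(t)^{\otimes(N-n)}\otimes_s\phi_n(t)\bigg\|_{\gH^N}=0,}
\end{equation}
where the sequence $(\phi_n(t))_{n\ge0}$ solves a linear equation in Fock
space which does not involve $N$.

Fluctuations around coherent states had been studied before, notably in
\cite{Hepp,GV,GMM}. Later work on \eqref{eq:main} has provided convergence
rates \cite{MPP}, more singular scalings \cite{NN}, expansions to all orders
\cite{BPPS} and errors growing linearly in time \cite{BBM}, each time under
stronger hypotheses on the potential or on the data. A review can be found in
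\cite{Nap}.

Our purpose is to prove \eqref{eq:main} in the generality of \cite{LNS} by a
much shorter argument. It has two ingredients. A count of pairs of particles
shows that weak limits of the excitations solve Bogoliubov's equation. The
divergence of the harmonic series shows that every locally bounded solution
of this equation has constant norm. Weak convergence is then automatically
strong.

Section~\ref{sec:result} contains the statement, and
Section~\ref{sec:comparison} relates our argument to earlier ones. The two
ingredients are established in Section~\ref{sec:Bog} and combined in
Section~\ref{sec:conv}. The appendix is a complement on regularity, which the
proof does not use.

\section{Main result}\label{sec:result}

\noindent{\bf Notation.} Scalar products are linear in the second argument.
Constants $C$ depend only on $w$ and $u_0$, and constants $C_n$ depend also on
$n$. We set $P(t)=|u(t)\rangle\langle u(t)|$, $Q(t)=1-P(t)$ and
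\[
\gH_+^n(t)=Q(t)^{\otimes n}\gH^n,\qquad
\cF_+(t)=\bigoplus_{n\ge0}\gH^n_+(t)\ \subset\ \cF=\bigoplus_{n\ge0}\gH^n,
\]
with $\gH^0=\mathbb C$. A subscript on an operator indicates the variables on
which it acts. The letter $S$ stands for the orthogonal projection onto
symmetric functions, in any number of variables. For $\phi\in\gH^n$ we put,
with the same normalization as in \cite{LNS},
\begin{equation}\label{eq:tensor}
u^{\otimes(N-n)}\otimes_s\phi
=\binom Nn^{1/2}S\big(\phi\otimes u^{\otimes(N-n)}\big).
\end{equation}

\begin{theorem}[Norm approximation]\label{thm:main}
Let $w$ satisfy \eqref{eq:w} and let $u(t)$ solve \eqref{eq:Hartree}, with
$u_0\in H^1(\R^d)$ and $\norm{u_0}_{L^2}=1$. Given any
$\Phi_0=(\phi_{n,0})_{n\ge0}\in\cF_+(0)$, define
\[
\Psi_{N,0}=\sum_{n=0}^Nu_0^{\otimes(N-n)}\otimes_s\phi_{n,0}.
\]
Then the Bogoliubov equation
\begin{equation}\label{eq:Bog}
i\dot\Phi(t)=\bH(t)\Phi(t),\qquad\Phi(0)=\Phi_0,
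\end{equation}
has a unique solution $\Phi(t)=(\phi_n(t))_{n\ge0}$ in $\cF$. This solution is
continuous in time, it belongs to $\cF_+(t)$, and \eqref{eq:main} holds for
every $t\ge0$. Here $\bH(t)=\dG(h(t))+\bK(t)$ with
\[
\bK(t)=\dG(K_1(t))+\frac12\iint\Big(K_2(t,x,y)a^\dagger(x)a^\dagger(y)
+\overline{K_2(t,x,y)}a(x)a(y)\Big)\dd x\,\dd y,
\]
and $K_1=Q\tilde K_1Q$, $K_2=(Q\otimes Q)\tilde K_2$, where $\tilde K_1$ is
the operator with kernel $u(x)w(x-y)\overline{u(y)}$ and $\tilde K_2$ is the
function $u(x)w(x-y)u(y)$.
\end{theorem}

Let us spell out the meaning of \eqref{eq:Bog}. On $\gH^n$ we have
$\dG(h)=\sum_{j=1}^nh_j$ and $\bK=\bK^++\bK^0+\bK^-$, where
\begin{equation}\label{eq:K}
\begin{aligned}
\bK^+\xi&=\tfrac12\sqrt{(n+1)(n+2)}\;S(\xi\otimes K_2)&&\in\gH^{n+2},\\
\bK^0\xi&=n\,S\big((K_1)_{x_n}\xi\big)&&\in\gH^n,\\
\bK^-\xi&=\tfrac12\sqrt{n(n-1)}\iint\overline{K_2(x,y)}\,
\xi(\cdot,x,y)\,\dd x\,\dd y&&\in\gH^{n-2}.
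\end{aligned}
\end{equation}
By \eqref{eq:w2}, the kernels $K_1(t)$ and $K_2(t)$ are bounded and continuous
in time with values in $L^2(\R^{2d})$. Thus $\bK(t)$ is symmetric on vectors
with finitely many components, and
\begin{equation}\label{eq:Kbound}
\norm{\bK(t)\xi}\le C(n+1)\norm{\xi}\qquad\text{for }\xi\in\gH^n.
\end{equation}
For any $\Phi\in\cF$, the component
$(\bK\Phi)_n=\bK^+\phi_{n-2}+\bK^0\phi_n+\bK^-\phi_{n+2}$ is well defined in
$\gH^n$ (terms with a negative index are zero). By a \emph{solution} we mean a
locally bounded map $\Phi:[0,\infty)\to\cF$ whose components are continuous in
$\gH^n$ and satisfy, in the sense of distributions,
\begin{equation}\label{eq:system}
i\dot\phi_n(t)=\sum_{j=1}^nh(t)_j\,\phi_n(t)+\big(\bK(t)\Phi(t)\big)_n,
\qquad n\ge0.
\end{equation}

\begin{remark}[The energy condition]\label{rmk:energy}
Theorem~\ref{thm:main} contains \cite[Theorem 1]{LNS}, where it is assumed in
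addition that $\norm{\Phi_0}=1$ and
$\pscal{\Phi_0,\dG(1-\Delta)\Phi_0}<\infty$. In that paper \eqref{eq:Bog} is
solved in the class of continuous maps with locally bounded kinetic energy.
Such solutions satisfy \eqref{eq:system}, so our uniqueness statement is
stronger and the two limits $\Phi(t)$ coincide. For completeness, we check
directly in Appendix~\ref{app:energy} that our solution lies in this class
when the initial energy is finite.
\end{remark}

\section{Comparison with earlier arguments}\label{sec:comparison}

The proof in \cite{LNS} controls the time derivative of the distance in
\eqref{eq:main}. It first differentiates the excitation map $U_N(t)$ of
\cite{LNSS} and computes the full generator of the fluctuations. It then
constructs the Bogoliubov dynamics from an abstract theorem on time-dependent
quadratic forms, which also bounds its kinetic energy. Finally, it estimates
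the remainder terms in the generator, deduces a Gr\"onwall bound on the number
of excitations of $\Psi_N(t)$, and concludes by a truncation. We keep the
definition of $U_N(t)$, but none of these steps is needed below. The singular
potential only acts on a test function with a fixed number of excitations, and
the only bound we use on $\Psi_N(t)$ is the conservation of its $L^2$ norm.
Like \cite[Theorem 1]{LNS}, our result comes without a rate.

The tools themselves have a history. The centered potential \eqref{eq:W} is
Hoeffding's decomposition \cite{Hoeffding} of $w$, and it is used for bosons in
\cite{MPP,BPPS}. Compactness followed by uniqueness is the classical scheme
for the BBGKY hierarchy of density matrices \cite{Spohn,EY}. The closest
relative of our argument is the duality method of Bresch, Duerinckx and Jabin
for classical particles \cite{BDJ,DJ}. There, too, orthogonality bounds the
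rescaled Hoeffding components, and terms of order $N^{-1/2}$ disappear in a
weak limit. Passing from weak to strong convergence by unitarity is a standard
device; in this subject we believe it goes back to the treatment of singular
potentials in \cite{GV}. Lemma~\ref{le:norm} is a time-dependent version of
Carleman's self-adjointness criterion for Jacobi matrices; see
\cite{Jorgensen} for an operator version and \cite{Falconi} for a related
criterion in Fock space. Our contribution is the observation that these ideas,
applied to the wave function itself, suffice for the whole theorem.

\section{The Bogoliubov dynamics}\label{sec:Bog}

\subsection{The excitation map and the mean-field flow}

Expanding the identity $1=\prod_{j=1}^N(P(t)_j+Q(t)_j)$, we see that every
$\Psi\in\gH^N$ can be written as
\[
\Psi=\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n,\qquad\psi_n\in\gH_+^n(t).
\]
By \eqref{eq:tensor}, the $n$-th term is $\binom Nn^{-1/2}$ times a sum of
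$\binom Nn$ functions of norm $\norm{\psi_n}$, one for each choice of the $n$
excited variables. All these functions, for all $n$, are mutually orthogonal.
Hence the map
\[
U_N(t):\Psi\mapsto(\psi_0,\dots,\psi_N,0,\dots)
\]
of \cite{LNSS} is an isometry from $\gH^N$ into $\cF_+(t)$. Its adjoint sends
$(\phi_n)_{n\ge0}\in\cF_+(t)$ to
$\sum_{n\le N}u(t)^{\otimes(N-n)}\otimes_s\phi_n$.

We also need the linear flow generated by $h(t)$. By \eqref{eq:w2} and the
Cauchy--Schwarz inequality,
$\norm{w*(fg)}_{L^\infty}\le C\norm{f}_{H^1}\norm{g}_{L^2}$. So $V(t)$ and
$\nabla V(t)=2\,{\rm Re}\;w*(\overline{u(t)}\nabla u(t))$ are bounded and
continuous in time with values in $L^\infty$. Multiplication by
$\sum_j(V(t,x_j)-\mu(t))$ is therefore a norm-continuous family of bounded
operators on both $L^2(\R^{dn})$ and $H^1(\R^{dn})$. The Dyson series around
the free evolution \cite[Section X.12]{RS} converges in both spaces. It defines
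the unitary propagator $T(t)$ of $h(t)$, with $T(0)=1$, and it shows that for
$\xi\in H^1(\R^{dn})$ the function $T(t)^{\otimes n}\xi$ belongs to
$C^0([0,\infty),H^1)\cap C^1([0,\infty),H^{-1})$ and solves the Schr\"odinger
equation with Hamiltonian $\sum_jh(t)_j$.

Hartree's equation says that $u(t)=T(t)u_0$. Consequently the unitary
$\bT(t)=\bigoplus_{n\ge0}T(t)^{\otimes n}$ maps $\cF_+(0)$ onto $\cF_+(t)$, and
\begin{equation}\label{eq:intertwine}
U_N(t)^*\,\bT(t)=T(t)^{\otimes N}U_N(0)^*\qquad\text{on }\cF_+(0).
\end{equation}
By Duhamel's formula, the system \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:Duhamel}
\bT(t)^*\phi_n(t)=\phi_n(0)-i\int_0^t\bT(s)^*\big(\bK(s)\Phi(s)\big)_n\,\dd s,
\qquad n\ge0.
\end{equation}

\subsection{Derivation of the quadratic Hamiltonian}

The time is fixed in this subsection and we omit it. Introduce the centered
potential
\begin{equation}\label{eq:W}
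W(x,y)=w(x-y)-V(x)-V(y)+2\mu.
\end{equation}
It is symmetric, it maps $H^1$ boundedly to $L^2$, and it has mean zero in each
variable:
\begin{equation}\label{eq:centered}
\int W(x,y)|u(y)|^2\,\dd y=0.
\end{equation}
Summing \eqref{eq:W} over all pairs gives the exact splitting
\begin{equation}\label{eq:split}
H_N=\sum_{j=1}^Nh_j+\cW_N,\qquad
\cW_N=\frac1{N-1}\sum_{1\le j<k\le N}W(x_j,x_k).
\end{equation}
Moreover, writing $Q=1-P$ in the definitions of $K_1$ and $K_2$, we find
\begin{equation}\label{eq:kernels}
K_1(x,y)=u(x)W(x,y)\overline{u(y)},\qquad K_2(x,y)=u(x)W(x,y)u(y).
\end{equation}

\begin{lemma}[Action on finitely many excitations]\label{le:pairs}
If $\xi\in\gH_+^n\cap H^1(\R^{dn})$ and $N\ge n+2$, then
\[
\norm{\cW_NU_N^*\xi-U_N^*\bK\xi}\le C_nN^{-1/2}\norm{\xi}_{H^1}.
\]
\end{lemma}

\begin{proof}
For $F\in L^2(\R^{dm})$ with $m\le n+2$, not necessarily symmetric, set
\[
[F]=\binom Nn^{1/2}S\big(F\otimes u^{\otimes(N-m)}\big).
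\]
This vector does not change if we permute the variables of $F$ or replace $F$
by $F\otimes u$. If $F$ is orthogonal to $u$ in each of its $m$ variables, then
\eqref{eq:tensor} gives
\begin{equation}\label{eq:a}
[F]=\binom Nn^{1/2}\binom Nm^{-1/2}U_N^*SF.
\end{equation}
If $F$ is orthogonal to $u$ in $k$ of its variables, we insert $1=P+Q$ in the
others, drop the resulting factors $u$, and apply \eqref{eq:a} to each term.
At least $k$ variables remain in each term, so
\begin{equation}\label{eq:b}
\norm{[F]}\le C_nN^{(n-k)/2}\norm{F}.
\end{equation}

Now $U_N^*\xi=[\xi]$, and $\cW_N$ commutes with $S$. We sort the pairs $j<k$
according to whether none, one or both of the indices belong to
$\{1,\dots,n\}$. Since $W(u\otimes u)=K_2$, this gives
\begin{multline}\label{eq:three}
\cW_NU_N^*\xi=\frac{(N-n)(N-n-1)}{2(N-1)}\,[\xi\otimes K_2]\\
+\frac{n(N-n)}{N-1}\,[W_{n,n+1}(\xi\otimes u)]
+\frac{n(n-1)}{2(N-1)}\,[W_{n-1,n}\,\xi].
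\end{multline}
The second term is absent if $n=0$, and the third if $n\le1$.

\smallskip\noindent\emph{No index.} The function $\xi\otimes K_2$ is orthogonal
to $u$ in all its variables. By \eqref{eq:a} and \eqref{eq:K}, the first term
of \eqref{eq:three} equals
\[
\frac{\sqrt{(N-n)(N-n-1)}}{N-1}\;U_N^*\bK^+\xi.
\]

\smallskip\noindent\emph{One index.} The function $F=W_{n,n+1}(\xi\otimes u)$
is orthogonal to $u$ in $x_1,\dots,x_{n-1}$, and also in $x_{n+1}$ because of
\eqref{eq:centered}. By \eqref{eq:b} with $k=n+1$, we have
$\norm{[Q_nF]}\le C_nN^{-1/2}\norm{\xi}_{H^1}$. By \eqref{eq:kernels},
\[
P_nF=u(x_n)\,\big((K_1)_{x_n}\xi\big)(x_1,\dots,x_{n-1},x_{n+1}).
\]
So, up to an admissible error, the second term of \eqref{eq:three} equals
\[
\frac{N-n}{N-1}\;U_N^*\bK^0\xi.
\]

\smallskip\noindent\emph{Both indices.} The function $G=W_{n-1,n}\,\xi$ is
orthogonal to $u$ in $x_1,\dots,x_{n-2}$. Write
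$G=Q_{n-1}G+P_{n-1}Q_nG+P_{n-1}P_nG$. By \eqref{eq:b} with $k=n-1$, the first
two pieces contribute at most $C_nN^{-1}N^{1/2}\norm{\xi}_{H^1}$ to
\eqref{eq:three}. By \eqref{eq:kernels}, the last piece is
\[
\Big(\iint\overline{K_2(x,y)}\,\xi(\cdot,x,y)\,\dd x\,\dd y\Big)
\otimes u\otimes u,
\]
and by \eqref{eq:a} it contributes
\[
\frac{\sqrt{(N-n+2)(N-n+1)}}{N-1}\;U_N^*\bK^-\xi.
\]

The three prefactors differ from $1$ by at most $C_n/N$. Together with
\eqref{eq:Kbound}, this proves the lemma.
\end{proof}

\subsection{Conservation of the norm}

A solution of \eqref{eq:system} could in principle exchange mass with
$n=\infty$. The next lemma says that the linear growth in \eqref{eq:Kbound} is
too slow for this to happen.

\begin{lemma}[No loss of mass]\label{le:norm}
Every solution of \eqref{eq:system} satisfies $\norm{\Phi(t)}=\norm{\Phi(0)}$
for all $t\ge0$. In particular, a solution is continuous in $\cF$ and is
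determined by its initial value.
\end{lemma}

\begin{proof}
By \eqref{eq:Duhamel},
$\frac{\dd}{\dd t}\norm{\phi_n}^2=2\,{\rm Im}\pscal{\phi_n,(\bK\Phi)_n}$. Let
$\Phi^{\le M}=(\phi_0,\dots,\phi_M,0,\dots)$ with $M\ge1$, and sum over
$n\le M$. Since $\pscal{\Phi^{\le M},\bK\Phi^{\le M}}$ is real, only two
boundary terms are left:
\[
\frac{\dd}{\dd t}\norm{\Phi^{\le M}}^2
=2\,{\rm Im}\Big(\pscal{\phi_{M-1},\bK^-\phi_{M+1}}
+\pscal{\phi_M,\bK^-\phi_{M+2}}\Big).
\]
Fix $t$. By \eqref{eq:Kbound},
\[
\Big|\norm{\Phi^{\le M}(t)}^2-\norm{\Phi^{\le M}(0)}^2\Big|\le CMb_M,\qquad
b_M=\int_0^t\sum_{n=M-1}^{M+2}\norm{\phi_n(s)}^2\dd s.
\]
We have $\sum_Mb_M\le4\int_0^t\norm{\Phi(s)}^2\dd s<\infty$, whereas
$\sum_M1/M=\infty$. Hence $Mb_M\to0$ along a subsequence, and
$\norm{\Phi(t)}=\norm{\Phi(0)}$.

A map with continuous components and constant norm is continuous. Uniqueness
follows by applying the conservation law to the difference of two solutions.
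\end{proof}

\section{Convergence of the fluctuations}\label{sec:conv}

\subsection{Reformulation in Fock space}

We prove the following slightly more general statement.

\begin{theorem}[Convergence of the excitation vector]\label{thm:UN}
Let $w$ and $u(t)$ be as in Theorem~\ref{thm:main}, and let
$\Psi_{N,0}\in\gH^N$ be such that $U_N(0)\Psi_{N,0}\to\Phi_0$ in $\cF$. Then
\eqref{eq:Bog} has a unique solution $\Phi$. It is continuous,
$\Phi(t)\in\cF_+(t)$, and
\[
\boxed{\Phi_N(t):=U_N(t)\Psi_N(t)\longrightarrow\Phi(t)}
\]
strongly in $\cF$, for every $t\ge0$.
\end{theorem}

For the data of Theorem~\ref{thm:main} we have
$U_N(0)\Psi_{N,0}=\Phi_0^{\le N}\to\Phi_0$. The norm in \eqref{eq:main} is
\[
\norm{U_N(t)^*\big(\Phi_N(t)-\Phi(t)\big)}\le\norm{\Phi_N(t)-\Phi(t)},
\]
so Theorem~\ref{thm:main} is a consequence of Theorem~\ref{thm:UN}.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:UN}]
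Since $U_N(t)$ and $e^{-itH_N}$ are isometries,
\begin{equation}\label{eq:mass}
\norm{\Phi_N(t)}=\norm{\Psi_{N,0}}\longrightarrow\norm{\Phi_0}.
\end{equation}

\medskip\noindent{\bf Step 1: The equation against a test function.} Take
$\xi\in\gH_+^n(0)\cap H^1(\R^{dn})$ and $N\ge n+2$, and put
$\xi(t)=\bT(t)\xi\in\gH_+^n(t)$. By \eqref{eq:intertwine} and \eqref{eq:split},
the function $\chi(t)=U_N(t)^*\xi(t)$ is continuous in $H^1$, continuously
differentiable in $H^{-1}$, and solves $i\dot\chi=(H_N-\cW_N(t))\chi$. If
$\Psi_{N,0}\in H^1$, then $\Psi_N(t)$ has the same regularity, and the product
rule gives
\[
\pscal{\chi(t),\Psi_N(t)}=\pscal{\chi(0),\Psi_{N,0}}
-i\int_0^t\pscal{\cW_N(s)\chi(s),\Psi_N(s)}\dd s.
\]
As $\cW_N(s)\chi(s)$ is continuous in $L^2$, this identity extends by density
to all $\Psi_{N,0}\in\gH^N$. Lemma~\ref{le:pairs} turns it into
\begin{equation}\label{eq:approx}
\pscal{\xi(t),\Phi_N(t)}=\pscal{\xi,\Phi_N(0)}
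-i\int_0^t\Big(\pscal{\bK(s)\xi(s),\Phi_N(s)}+r_N(s)\Big)\dd s,
\end{equation}
where $|r_N(s)|\le C_nN^{-1/2}\norm{\xi(s)}_{H^1}\norm{\Psi_{N,0}}$ tends to
zero locally uniformly in $s$.

\medskip\noindent{\bf Step 2: Weak limits.} The projection $Q(0)$ preserves
$H^1$, so the admissible $\xi$ are dense in $\gH_+^n(0)$ for every $n$. By
\eqref{eq:approx}, \eqref{eq:Kbound} and \eqref{eq:mass}, the functions
\[
t\mapsto\pscal{\xi(t),\Phi_N(t)}=\pscal{\xi,\bT(t)^*\Phi_N(t)}
\]
are bounded and Lipschitz on compact intervals, uniformly in $N$. We apply the
Arzel\`a--Ascoli theorem and a diagonal argument to a countable family of such
$\xi$, total in $\cF_+(0)$. Thus any subsequence has a further subsequence
along which
\[
\Phi_N(t)\rightharpoonup\Phi(t)\in\cF_+(t)\qquad\text{for every }t\ge0.
\]
By \eqref{eq:mass}, $\norm{\Phi(t)}\le\norm{\Phi_0}$. Dominated convergence in
\eqref{eq:approx} and the symmetry of $\bK(s)$ give
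\[
\pscal{\xi,\bT(t)^*\phi_n(t)}=\pscal{\xi,\phi_{n,0}}
-i\int_0^t\pscal{\xi,\bT(s)^*\big(\bK(s)\Phi(s)\big)_n}\dd s.
\]
It is visible in \eqref{eq:K} that $(\bK(s)\Phi(s))_n\in\gH_+^n(s)$. So every
vector paired with $\xi$ here lies in $\gH_+^n(0)$, and we may remove $\xi$ by
density. This is \eqref{eq:Duhamel}. Its integrand is measurable and bounded,
so each $\phi_n$ is continuous. Hence $\Phi$ is a solution of \eqref{eq:Bog}.

\medskip\noindent{\bf Conclusion.} By Lemma~\ref{le:norm}, $\Phi$ is continuous
and is the only solution of \eqref{eq:Bog}. The limit therefore does not depend
on the subsequence, and the whole sequence $\Phi_N(t)$ converges weakly to
$\Phi(t)$. The same lemma and \eqref{eq:mass} give
\[
\norm{\Phi(t)}=\norm{\Phi_0}=\lim_{N\to\infty}\norm{\Phi_N(t)},
\]
so the convergence is strong.
\end{proof}

\appendix

\section{Data of finite kinetic energy}\label{app:energy}

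We prove here the regularity mentioned in Remark~\ref{rmk:energy}. The argument
is a condensed form of the energy estimate of \cite[Section 4.3]{LNS}, and the
integration by parts in Step~1 comes from \cite{CLS}. Let $\cN=\dG(1)$ and
$A=1+\dG(1-\Delta)$, and let $X$ be the form domain of $A$.

\begin{proposition}\label{prop:energy}
If $\Phi_0\in X\cap\cF_+(0)$, then the solution in Theorem~\ref{thm:main}
satisfies $i\dot\Phi=\bH\Phi$ in $X^*$, and
$\pscal{\Phi(t),A\Phi(t)}\le Ce^{Ct}\pscal{\Phi_0,A\Phi_0}$.
\end{proposition}

\begin{proof}
{\bf Step 1: $\bH(t)$ is Lipschitz as a form on $X$.} For $g\in H^1(\R^d)$ and
$F\in C_c^\infty(\R^{2d})$, the function
$G(x)=\int w(x-y)g(y)F(x,y)\,\dd y$ has gradient
\[
\nabla G(x)=\int w(x-y)\Big(\nabla g(y)\,F(x,y)
+g(y)\,(\nabla_x+\nabla_y)F(x,y)\Big)\dd y.
\]
We use Cauchy--Schwarz and \eqref{eq:w2}, grouping $w$ with $F$ in the first
term and with $g$ in the second. This gives
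$\norm{G}_{H^1}\le C\norm{g}_{H^1}\norm{F}_{H^1}$. By duality, for $f\in L^2$,
\begin{equation}\label{eq:bilinear}
\norm{w(x-y)f(x)g(y)}_{H^{-1}(\R^{2d})}\le C\norm{f}_{H^{-1}}\norm{g}_{H^1}.
\end{equation}

The function $u(t)$ is bounded in $H^1$ and Lipschitz in $H^{-1}$. We apply
\eqref{eq:bilinear} with $f=u(t)-u(s)$ or its conjugate. It shows that the
kernels $\tilde K_1,\tilde K_2$ are Lipschitz in $H^{-1}(\R^{2d})$. Testing
against products of two $H^1$ functions, it also shows that $V$ is Lipschitz
as an operator from $H^1$ to $H^{-1}$. Since $V$ is bounded in $W^{1,\infty}$,
it follows that $Vu$ is bounded in $H^1$ and Lipschitz in $H^{-1}$, and that
$\mu$ is Lipschitz. By \eqref{eq:kernels}, $K_1$ and $K_2$ are then Lipschitz
in $H^{-1}(\R^{2d})$.

Let $\Xi=(\xi_n)_{n\ge0}\in X$. The one-body part of $\bH(t)-\bH(s)$ is the
second quantization of a form bounded by $C|t-s|(1-\Delta)$. By \eqref{eq:K},
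the expectation of the pairing part is at most
\[
C|t-s|\sum_{n\ge0}(n+2)\norm{\xi_n}\,
\big\|(1-\Delta_{x_1}-\Delta_{x_2})^{1/2}\xi_{n+2}\big\|
\le C|t-s|\pscal{\Xi,A\Xi}.
\]
Altogether, $\pm(\bH(t)-\bH(s))\le C|t-s|A$.

\medskip\noindent{\bf Step 2: Truncation.} By \eqref{eq:Kbound} and the
boundedness of $V$, the forms $\pm(\bH-\dG(-\Delta))$ and $\pm i[\bH,\cN]$ are
bounded above by $C(\cN+1)$. Fix $c$ so that
$A\le\bH(t)+c(\cN+1)\le CA$. Let $\Pi_M$ be the spectral projection of $A$ on
$[0,M]$; it commutes with $\cN$. The operator $\Pi_M\bH(t)\Pi_M$ is bounded and
Lipschitz in time, so we can solve
\[
i\dot\Xi_M=\Pi_M\bH(t)\Pi_M\,\Xi_M,\qquad\Xi_M(0)=\Pi_M\Phi_0.
\]
The energy $E_M=\pscal{\Xi_M,(\bH(t)+c(\cN+1))\Xi_M}$ is locally Lipschitz. By
Step~1, for almost every $t$,
\[
\dot E_M\le C\pscal{\Xi_M,A\Xi_M}+c\pscal{\Xi_M,i[\bH,\cN]\Xi_M}\le CE_M.
\]
Therefore $\pscal{\Xi_M(t),A\Xi_M(t)}\le Ce^{Ct}\pscal{\Phi_0,A\Phi_0}$.

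Thus $\Xi_M$ is locally bounded in $X$ and locally Lipschitz in $X^*$,
uniformly in $M$. By Arzel\`a--Ascoli, a subsequence converges weakly in $X$ at
every time. The limit obeys the same energy bound, and it solves
\eqref{eq:Bog} in $X^*$ because $\Pi_M\to1$ strongly on $X$. It is continuous
in $\cF$, since $\norm{\cdot}_{\cF}^2\le\norm{\cdot}_X\norm{\cdot}_{X^*}$. By
Lemma~\ref{le:norm}, it equals $\Phi$.
\end{proof}

\end{document}
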